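\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\sm}{\setminus}
\newcommand{\win}{\operatorname{win}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Fixed points of positively oriented maps]{A short proof of the fixed
point theorem for positively oriented maps of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Fokkink, Mayer, Oversteegen and Tymchatyn proved that a positively
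oriented map of the plane which sends a continuum $X$ into its topological
hull $T(X)$ fixes a point of $T(X)$. Their proof rests on Bell's theory of
variation. We give a short proof which does not need that theory. It consists
of one elementary lemma, in which the map does not appear, and one comparison
of two winding numbers.

The map need not be perfect, and the conclusion is stable: if $X$ is invariant
up to an error $\e$, then some point is moved by at most $\e$. Together with
Janiszewski's theorem, the same lemma also gives the fixed point theorem of
these authors for non-invariant continua.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and the main problem}
A \emph{map} is a continuous function, and a \emph{continuum} is a non-empty
compact connected subset of the plane $\C$. The \emph{topological hull} $T(K)$
of a compact set $K\subset\C$ is the complement of the unbounded component of
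$\C\sm K$. A continuum $X$ is \emph{non-separating} if $T(X)=X$.

The Plane Fixed Point Problem, number 107 in the Scottish Book, asks whether
every self-map of a non-separating continuum has a fixed point. The recent
survey \cite{DSZ} lists it as open. The memoir \cite{BFMOT} answers it for
\emph{positively oriented} maps (Definition~\ref{d:pos}), a class which
contains the orientation preserving homeomorphisms and the non-constant
polynomials. Our purpose is to give a simpler proof of that theorem.

\begin{thm}[{\cite[Theorem 7.1.3]{BFMOT}}]\label{t:main}
If a positively oriented map $f:\C\to\C$ sends a continuum $X$ into $T(X)$,
then $f$ fixes a point of $T(X)$.
\end{thm}

\subsection{Historical remarks}
For orientation preserving homeomorphisms, Theorem~\ref{t:main} is the theorem
of Cartwright and Littlewood \cite{CL}. Hamilton \cite{Ham} and Brown
\cite{Bro} found short proofs of this case by reducing it to Brouwer's 1912
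theorem on fixed point free homeomorphisms. There is also a direct index
computation, due to Brouwer himself and revived by Reifenberg and by Guillou;
see \cite{Gui}. All of these arguments use that the map is one-to-one.

Bell \cite{Bel} treated orientation reversing homeomorphisms. In the 1980s he
announced the holomorphic case, along with the formula Index $=$ Variation
$+\,1$; see Akis \cite{Aki}. Theorem~\ref{t:main} circulated in the preprints
\cite{BelFMOT,FMOT}, and Blokh and Oversteegen \cite{BO} extended it to certain
non-invariant continua. Both results were published in \cite{BFMOT}.

Every earlier proof of Theorem~\ref{t:main} known to us passes through Bell's
formula. In \cite[\S\S 2.2, 3.2, 3.4]{BFMOT}, variation is defined by counting
crossings with a junction of three rays, and one needs its independence of the
junction, the partition and the ambient curve. The formula is then proved by
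straightening the image arcs, inducting on the number of arcs of non-zero
variation, and computing fractional indices in several cases. Finally it is
applied to a simple closed curve made of small crosscuts of $X$. None of these
steps occurs in the proof below.

\subsection{Major tools}
The variable $x$ appears twice in the vector $f(x)-x$. We consider $f(x)-y$
instead, and move $x$ and $y$ in turns. The point $y$ travels once around a
tight curve $S$ enclosing $X$ and makes finitely many stops. During each stop,
$x$ catches up by one of two routes.

The first route stays close to $y$. Along it $f(x)-y$ is nearly $f(x)-x$, so in
the absence of fixed points its winding number is $0$. The second route may be
long, but it stays so close to $X$ that $f(x)$ remains inside $S$. Along it the
winding number is $1$. At each stop $y$ is constant and the two routes form a
counterclockwise simple closed curve. Hence, directly from the definition of a
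positively oriented map, the first winding number is at least the second. This
is a contradiction.

\subsection{Main applications}
Theorem~\ref{t:stable} is a quantitative statement whose case $\e=0$ contains
Theorem~\ref{t:main}. Its proof uses only the standard facts of
Section~\ref{s:prelim} and the construction of Section~\ref{s:tools}. In
Section~\ref{s:noninv} the same construction gives the theorem on
non-invariant continua \cite[Theorem 7.3.3]{BFMOT}. Although we do not need
Bell's formula, we note in Section~\ref{s:var} that moving in turns proves it
in a few lines.

\subsection{Concluding remarks and acknowledgments}
Several ingredients are borrowed. The plan of showing that an index equals $1$
plus a sum of non-negative terms is due to Brouwer and Bell. A surrounding curve
joined to $X$ by short spokes, cut off close to $X$, appears in Brouwer's
argument as presented in \cite[\S\S 2--3]{Gui}, where the spokes are
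nearest-point segments, following Sieklucki \cite{Sie}. Closing up an arc near
$X$ in order to apply positive orientation is the idea of
\cite[Lemma 7.1.1 and Corollary 7.1.2]{BFMOT}. Replacing the diagonal of a
product by a staircase is a familiar device in topology.

Our contribution is to use that device here. It replaces both the theory of
variation and Brouwer's case analysis, which depends on injectivity. It also
lets $y$ be moved independently of $x$, which is what shortens the
non-invariant case. The results of \cite{BFMOT} on outchannels, foliations,
dendrites and isolated fixed points are not treated in this paper.

\part{Basic theory}

\section{Preliminaries}\label{s:prelim}

\subsection{Hulls}
Hulls are compact, and $K\subset K'$ implies $T(K)\subset T(K')$. If $S$ is a
simple closed curve, then $T(S)$ is a closed topological disk, and we call
$\Int T(S)$ the \emph{inside} of $S$. (Before Section~\ref{s:var}, this is
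needed only for curves made of finitely many segments and circular arcs.)

For a continuum $X$ and $r\ge0$ put
\[
X_r=\{z\in\C\mid d(z,X)\le r\},\qquad T_r(X)=T(X_r).
\]
Thus $T_0(X)=T(X)$. A point outside $T_\e(X)$ can be joined to infinity by a
closed polygonal ray which misses $X_\e$. This ray also misses $X_r$ for some
$r>\e$. Therefore
\begin{equation}\label{e:hull}
\bigcap_{r>\e}T_r(X)=T_\e(X)\qquad\text{for every }\e\ge0.
\end{equation}

\subsection{Winding numbers}
Loops are parameterized by $[0,1]$, and we write $f\al$ for $f\circ\al$. For a
loop $u$ in $\C\sm\{0\}$, let $w(u)$ be the total change of its argument
divided by $2\pi$. This integer is invariant under homotopies of loops in
$\C\sm\{0\}$. The straight-line homotopy gives Rouch\'e's principle:
\begin{equation}\label{e:rouche}
\text{if }|u(t)-v(t)|<|u(t)|\text{ for all }t,\text{ then }w(u)=w(v).
\end{equation}
Let $\gamma$ run once counterclockwise around a simple closed curve $J$. For a
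map $f:J\to\C$ and a point $v\notin f(J)$, put $\win(f,J,v)=w(f\gamma-v)$.

\subsection{Classes of maps}

\begin{defn}\label{d:pos}
A map $f:\C\to\C$ is \emph{positively oriented} if $\win(f,J,v)>0$ for every
simple closed curve $J$ and every $v\in f(T(J))\sm f(J)$. We call $f$
\emph{non-negatively oriented} if $\win(f,J,v)\ge0$ for every simple closed
curve $J$ and every $v\notin f(J)$.
\end{defn}

If $v\notin f(T(J))$, then contracting $J$ in $T(J)$ shows that
$\win(f,J,v)=0$. So positively oriented maps are non-negatively oriented. In
\cite{BFMOT} maps of the plane are also assumed to be perfect; we do not need
this.

\section{Tools}\label{s:tools}

In the next lemma $\si$ is the motion of $y$, while $\al$ and $\be$ are the two
routes for $x$.

\begin{lem}[Three Loops]\label{l:loops}
Let $X$ be a continuum and let $0\le\e<r$. There is a simple closed curve $S$
with
\[
T_\e(X)\subset\Int T(S)\quad\text{and}\quad T(S)\subset T_r(X)
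\]
such that, for every open set $W\supset X$, there are loops $\si$ in $S$, $\al$
in $T(S)$ and $\be$ in $W$ with the following properties.
\begin{enumerate}
\item $\si$ runs once counterclockwise around $S$, with stops.
\item $|\al(t)-\si(t)|<r$ for all $t$.
\item $\al=\be$ except in the interiors of finitely many disjoint closed
intervals. On each of these intervals $\si$ is constant, and $\al$ followed by
the reverse of $\be$ runs once counterclockwise around a simple closed curve.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The curve.} Cover $X_\e$ by open round disks of a common radius
$\rho\in(\e,r)$ whose centers form a finite set $F\subset X$. Increase $\rho$
slightly so that no two of the boundary circles are tangent and no three have a
common point; this excludes only finitely many radii. The union $P$ of the
closed disks is connected because $X$ is, so it is a topological disk with
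finitely many holes. Let $S$ be its outer boundary. Since
$X_\e\subset\Int P$ and $P\subset X_r$, the two required inclusions hold. Every
point of $S$ is at distance exactly $\rho$ from $F$.

\emph{The spokes.} Choose points $y_1,\dots,y_n$, $n\ge3$, in counterclockwise
order on $S$, so that each arc $A_i\subset S$ from $y_i$ to $y_{i+1}$ has
diameter less than $r-\rho$. Indices are taken modulo $n$. Choose $c_i\in F$
with $|y_i-c_i|=\rho$.

The half-open segments $[y_i,c_i)$ are pairwise disjoint and lie inside $S$,
apart from the points $y_i$. Indeed, let $z$ lie strictly between $y_i$ and
$c_i$. Then $z\in\Int P$. The closed disk about $z$ of radius $|z-c_i|$ lies,
except for $c_i$, in the open disk about $y_i$ of radius $\rho$, which misses
$F$. Hence $c_i$ is the only point of $F$ nearest to $z$. So $z$ determines
$c_i$, and then $y_i$.

\emph{The two routes.} Given $W$, cover $X$ by the interiors of finitely many
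closed round disks centered in $X$ and contained in $W\cap\Int T(S)$. Their
union $N$ is compact and polygonally connected. Let $a_i$ be the first point of
$N$ on the segment from $y_i$ to $c_i$. It differs from $y_i$ and $c_i$, since
$y_i\notin N$ and $c_i\in\Int N$. Join $a_i$ to $a_{i+1}$ in two ways: by the
arc
\[
C_i=[a_i,y_i]\cup A_i\cup[y_{i+1},a_{i+1}],
\]
and by any polygonal arc $B_i\subset N$. (Different arcs $B_i$ may cross.)

As $C_i$ meets $N$ only in its endpoints, $J_i=C_i\cup B_i$ is a simple closed
curve in $T(S)$. The outside of $S$ lies to the right of $A_i$ and is contained
in the outside of $J_i$. Hence $C_i$, directed from $a_i$ to $a_{i+1}$, follows
the counterclockwise direction of $J_i$.

\emph{The loops.} For $i=1,\dots,n$ in succession, make the following two
moves.
\begin{enumerate}
\item[(a)] $\si$ rests at $y_i$, while $\al$ runs along $C_i$ and $\be$ runs
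along $B_i$.
\item[(b)] $\al$ and $\be$ rest at $a_{i+1}$, while $\si$ runs along $A_i$.
\end{enumerate}
Then (1) and (3) hold. During both moves $\al(t)\in C_i$ and $\si(t)\in A_i$,
so $|\al(t)-\si(t)|\le\rho+\diam A_i<r$. This is (2).
\end{proof}

For Theorem~\ref{t:main} the next corollary is needed only when $g$ is the
inclusion.

\begin{cor}\label{c:compare}
In the situation of Lemma~\ref{l:loops}, let $f:\C\to\C$ be non-negatively
oriented and let $g:S\to\C$ be a map. If neither $f\al-g\si$ nor $f\be-g\si$
takes the value $0$, then
\[
w(f\al-g\si)\ge w(f\be-g\si).
\]
\end{cor}

\begin{proof}
The two loops coincide off the intervals in (3). On such an interval $g\si$ is
a constant $v$. If $J$ is the corresponding simple closed curve, then the change
of argument of the first loop over this interval, minus that of the second, is
$2\pi\win(f,J,v)\ge0$.
\end{proof}

\part{Applications of basic theory}

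\section{Fixed points}

\subsection{Fixed points in invariant continua}
Theorem~\ref{t:main} follows from the next result by taking $\e=0$.

\begin{thm}\label{t:stable}
Let $f:\C\to\C$ be non-negatively oriented, let $X$ be a continuum, and let
$\e\ge0$. If $f(X)\subset T_\e(X)$, then $|f(x)-x|\le\e$ for some
$x\in T_\e(X)$.
\end{thm}

\begin{proof}
Suppose not. By \eqref{e:hull}, the nested compact sets
$\{x\in T_r(X)\mid |f(x)-x|\le r\}$, $r>\e$, have empty intersection. So there
is $r>\e$ such that
\[
|f(x)-x|>r\quad\text{for all }x\in T_r(X).
\]
Take $S$ from Lemma~\ref{l:loops} and let $G$ be its inside. The open set
$W=f^{-1}(G)$ contains $X$. Let $\si,\al,\be$ be the corresponding loops.

The loop $\al$ contracts in $T(S)$, where $f$ has no fixed point, so
$w(f\al-\al)=0$. Since $|\al-\si|<r<|f\al-\al|$, the loop $f\al-\si$ avoids $0$
and \eqref{e:rouche} gives
\[
w(f\al-\si)=0.
\]
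The loop $f\be$ contracts in $G$ to a point $p$, and $\si$ misses $G$. Hence
\[
w(f\be-\si)=w(p-\si)=1.
\]
This contradicts Corollary~\ref{c:compare}.
\end{proof}

\begin{rem}
The translation $z\mapsto z+\e$ shows that the bound $\e$ is sharp. Also, the
proof uses $f$ only on $T_r(X)$ with $r$ close to $\e$. So it applies equally to
a function which is defined and holomorphic just on a neighborhood of
$T_\e(X)$.
\end{rem}

\subsection{Fixed points in non-invariant continua}\label{s:noninv}
The following notion is taken from \cite[Definition 5.4.1]{BFMOT}.

\begin{defn}[Strong scrambling]
Let $X$ be a non-separating continuum. A map $f:\C\to\C$ \emph{strongly
scrambles the boundary of $X$} if there are pairwise disjoint non-separating
continua $Z_1,\dots,Z_m$, $m\ge0$, such that
\begin{enumerate}
\item $f(X)\subset Y:=X\cup Z_1\cup\dots\cup Z_m$;
\item each $K_j=X\cap Z_j$ is a non-separating continuum;
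\item each $f(K_j)$ is either contained in $K_j$ or disjoint from $Z_j$.
\end{enumerate}
\end{defn}

We need two more classical facts. First, every bounded complementary domain of
a continuum is simply connected. The second is Janiszewski's theorem
\cite[\S1.1]{Pom}: if $E,E'$ are closed subsets of the sphere $\C^\infty$ with
connected intersection, and two points outside $E\cup E'$ are separated neither
by $E$ nor by $E'$, then they are not separated by $E\cup E'$.

The new difficulty is that $f(X)$ may cross $S$. We keep the routes for $x$ and
send $y$ on detours around the sets $Z_j$.

\begin{thm}\label{t:scramble}
If a non-negatively oriented map $f:\C\to\C$ strongly scrambles the boundary of
a non-separating continuum $X$, then $f$ fixes a point of $X$.
\end{thm}

\begin{proof}
Suppose not. By Theorem~\ref{t:stable} no $K_j$ is mapped into itself, so
$f(X\cap Z_j)\cap Z_j=\emptyset$ for all $j$. By Lemma~\ref{l:loops} and
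\eqref{e:hull}, each $Z_j$ lies inside arbitrarily tight simple closed curves.
By compactness we can thus choose pairwise disjoint open Jordan domains
$U_j\supset Z_j$ with
\[
f(X\cap\overline{U_j})\cap\overline{U_j}=\emptyset.
\]
There is a point $p\in X\sm\bigcup U_j$. Otherwise the connected set $Y$ would
lie in a single $U_j$, which would then contain both $X$ and $f(X)$.

By \eqref{e:hull} and compactness again, there is $r>0$ such that, for all
$x\in T_r(X)$ and all $j$,
\begin{equation}\label{e:r}
|f(x)-x|>r,\qquad\text{and}\qquad
d(x,U_j)\le r\ \Longrightarrow\ f(x)\notin\overline{U_j}.
\end{equation}
Take $S$ from Lemma~\ref{l:loops}, applied to $X$ with $\e=0$.

\emph{The detours.} Since $p\in T(S)$, the curve $S$ is not contained in any
$U_j$. So the components of $S\cap U_j$ are open arcs, and finitely many of them
cover $S\cap Z_j$. Shortening these, we cover $S\cap Z_j$ by finitely many
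disjoint closed arcs $L\subset S\cap U_j$ whose endpoints are not in $Z_j$.

The endpoints of such an arc $L$ are not separated by $Z_j$. They are not
separated by $E=X\cup(\C^\infty\sm U_j)$ either, because $L$ misses $E$. As
$E\cap Z_j=K_j$ is connected, Janiszewski's theorem joins them by a path in
$U_j\sm Y$. Define a map $g:S\to\C\sm Y$ to follow such a path on each arc $L$,
and to be the identity elsewhere.

Each $U_j$ is simply connected. So there is a homotopy $g_s$ from the inclusion
of $S$ to $g$ which keeps each arc $L$ in its $U_j$ and fixes all other points.
This homotopy misses $p$, and therefore $\win(g,S,p)=1$. It follows that the
component $G$ of $\C\sm g(S)$ containing $Y$ is bounded, hence simply
connected. Let $\si,\al,\be$ be the loops given by Lemma~\ref{l:loops} for
$W=f^{-1}(G)$.

\emph{The comparison.} As in the proof of Theorem~\ref{t:stable}, the loop
$f\al-\si$ avoids $0$ and has winding number $0$. If $g_s(\si(t))\ne\si(t)$,
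then both of these points lie in the same $U_j$. In that case
$d(\al(t),U_j)<r$, so $f(\al(t))\notin U_j$ by \eqref{e:r}. Thus $f\al-g_s\si$
avoids $0$ for every $s$, and
\[
w(f\al-g\si)=0.
\]
On the other hand, $f\be$ contracts to $p$ in $G$, and $g\si$ misses $G$. Hence
\[
w(f\be-g\si)=w(p-g\si)=1.
\]
This contradicts Corollary~\ref{c:compare}.
\end{proof}

\subsection{Index and variation}\label{s:var}
Nothing above depends on this subsection. Let points $y_1,\dots,y_n$, in
counterclockwise order, cut a simple closed curve $S$ into arcs $A_i$ from
$y_i$ to $y_{i+1}$. Let $f:S\to\C$ be a map with $f(y_i)\in T(S)$ and
$f(A_i)\cap A_i=\emptyset$ for all $i$. Its \emph{index} is
$\ind(f,S)=\win(f-\mathrm{id},S,0)$.

Choose a path $D_i$ from $f(y_i)$ to $f(y_{i+1})$ in $T(S)\sm A_i$. Bell's
\emph{variation} $\var(f,A_i,S)$ is the winding number about $y_i$ of the loop
formed by $f|_{A_i}$ and the reverse of $D_i$. This is the description of
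variation given after Definition 2.2.2 in \cite{BFMOT}.

\begin{thm}[Bell; {\cite[Theorem 3.2.2]{BFMOT}}]
$\ind(f,S)=1+\sum_i\var(f,A_i,S)$.
\end{thm}

\begin{proof}
Define loops $\si,\al,\tau$ by two moves for each $i$. First $\si$ rests at
$y_i$, while $\al$ runs along $A_i$ and $\tau$ runs along $D_i$. Then $\al$ and
$\tau$ rest, while $\si$ runs along $A_i$. During the second move $\tau=f\al$,
so
\[
w(f\al-\si)-w(\tau-\si)=\sum_i\var(f,A_i,S).
\]
Over the $i$-th pair of moves, $\si$ is homotopic to $\al$ in $A_i$ with fixed
endpoints, and $f\al$ misses $A_i$. Hence
$w(f\al-\si)=w(f\al-\al)=\ind(f,S)$. Finally, $\tau(t)\ne\si(t)$ for all $t$,
and $\tau$ can be contracted to a point by a homotopy which lies inside $S$ at
all positive times. Hence $w(\tau-\si)=1$.
\end{proof}

\end{document}
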